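\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{tikz-cd}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\calD}{\mathscr{D}}
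\newcommand{\ur}{\underline{r}}
\newcommand{\wI}{\widetilde{I}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Twisted Real Regulators]{Twisted Real Regulators for Complex Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the twisted Hodge-$\calD$-conjecture for the regulator $\ur_{k,1}$ on varieties of dimension $n$ is true for $k=n$ and false for every $2\le k\le n-1$. The counterexamples include very general hypersurfaces of degree at least $7$ in $\PP^5$ and very general principally polarized abelian varieties of dimension at least $5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$. We fix $1\le k\le n$ and write $m=n-k+1$ throughout. A class in the higher Chow group $\CH^k(X,1)$ is represented by a sum $\sum(\varphi_j,Z_j)$, where $\varphi_j$ is a nonzero rational function on an $m$-dimensional subvariety $Z_j\subset X$ and $\sum\DIV(\varphi_j)=0$. Its real regulator $r_{k,1}$ is the element
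$$
\Big(\omega\mapsto\sum_j\int_{Z_j}\log|\varphi_j|\,\omega\Big)\in H^{m,m}(X,\RR)^\vee=H^{k-1,k-1}(X,\RR).
$$
Beilinson's Hodge-$\calD$-conjecture \cite{Bei} asks that these elements span $H^{k-1,k-1}(X,\RR)$. They do for general K3 and abelian surfaces \cite{CL05}, but not for very general surfaces of degree at least $5$ in $\PP^3$ \cite{MS}.

J. D. Lewis \cite{Lew} enlarged the supply of cycles by replacing functions with sections of flat line bundles. A {\em twisted cycle} is a finite sum
$$
\xi=\sum_j(\sigma_j,\|\cdot\|_j,Z_j)\qquad\text{with}\qquad\sum_j\DIV(\sigma_j)=0.
$$
Here $Z_j\subset X$ is irreducible of dimension $m$, $\sigma_j$ is a nonzero rational section of a line bundle $L_j$ on $Z_j$, and $\|\cdot\|_j$ is a {\em flat} metric on $L_j$, meaning that its pullback to a desingularization of $Z_j$ is smooth with zero curvature. The {\em twisted real regulator} is
$$
\ur_{k,1}(\xi)(\omega)=\sum_j\int_{Z_j}\log\|\sigma_j\|_j\,\omega .
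$$
Let $I^k(X)\subset H^{k-1,k-1}(X,\RR)$ be the real span of its values. The twisted Hodge-$\calD$-conjecture (see \cite{Lew, Man}) is the following statement.

\begin{Conjecture}\label{CONJ}
For every smooth complex projective variety $X$, one has $I^k(X)=H^{k-1,k-1}(X,\RR)$.
\end{Conjecture}

Special cases were verified in \cite{Lew}. K. Mansour \cite{Man} proved the conjecture for a general smooth projective surface and found twisted cycles with nonzero regulator on certain fourfolds. We determine the pairs $(n,k)$ for which it is true.

\begin{Theorem}\label{THMMAIN}
Let $1\le k\le n$. Then $I^k(X)=H^{k-1,k-1}(X,\RR)$ for all smooth projective varieties $X$ of dimension $n$ if and only if $k=1$ or $k=n$.
\end{Theorem}

One could try to save the conjecture by allowing line bundles that exist only on a desingularization of $Z_j$. Let us define a {\em generalized twisted cycle} to be a triple $\xi=(f,\sigma,\|\cdot\|)$, where
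\begin{itemize}
\item $f:Y\to X$ is a morphism from a smooth projective, possibly disconnected, variety of pure dimension $m$;
\item $\sigma$ is a rational section, nonzero on each component, of a line bundle on $Y$ with flat metric $\|\cdot\|$;
\item $f_*\DIV(\sigma)=0$.
\end{itemize}
The current $f_*\log\|\sigma\|$ is $\partial\dbar$-closed by the Poincar\'e--Lelong formula. So
$$
\ur_{k,1}(\xi)(\omega)=\int_Y\log\|\sigma\|\,f^*\omega
$$
depends only on the class of the closed $(m,m)$-form $\omega$. These regulators span a space $\wI^k(X)\supset I^k(X)$. Both spaces contain the classes of all $m$-dimensional subvarieties, as one sees by taking $\|\sigma\|$ constant.

The negative half of Theorem \ref{THMMAIN} comes from three computations. The first two show that generalized cycles do not suffice either when $3\le k\le n-1$.

\begin{Theorem}\label{THMEX}
\hfill
\begin{enumerate}
\item Let $X\subset\PP^{2m+1}$ be a very general hypersurface of degree $d$ with hyperplane class $h$. If $(m-1)(d-2)\ge5$, then
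$$
I^{m+1}(X)=\wI^{m+1}(X)=\RR h^m .
$$
\item Let $(X,\theta)$ be a very general principally polarized abelian variety of dimension $n\ge5$. Then for $2\le k\le n$,
$$
\wI^k(X)=\theta^{k-2}\cdot H^{1,1}(X,\RR).
$$
\item For every $n\ge3$, there is a smooth projective variety $X$ of dimension $n$ with $h^{1,1}(X)=(n+1)^2$ and $\dim I^2(X)=1$.
\end{enumerate}
\end{Theorem}

For instance, (1) with $m=2$ and $d\ge7$ disproves the conjecture for $(n,k)=(4,3)$. For $n\ge5$ and $3\le k\le n-1$ we use (2), since $n^2<\binom{n}{k-1}^2$. For $k=2<n$ we use (3).

The bound in (1) is within one of the best possible: we will see that $\wI^{m+1}(X)=H^{m,m}(X,\RR)$ whenever $(m-1)(d-2)\le3$. We do not decide the three families in between, namely sextic fourfolds, quartic sixfolds and cubic tenfolds.

The usual way to show that a regulator vanishes on a very general variety is to spread the cycle out and study its normal function, following Griffiths, Green and Voisin \cite{Gre} or Nori \cite{Nor}; see \cite{MS} for $K_1$. A family of twisted cycles does not directly give a normal function, because flat metrics do not vary holomorphically. We therefore keep only the varieties supporting the cycle and its divisor. They define an extension of mixed Hodge structures whose kernel is a Tate twist of the Hodge structure of a $1$-motive, and the regulator vanishes if this extension splits. We have no control over the $1$-motive, but its Hodge filtration has only two steps, and this is enough for the infinitesimal method.

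The extension is constructed in section \ref{SECMHS} and split in section \ref{SECSPLIT}. The upper bounds in Theorem \ref{THMEX} are proved in section \ref{SECEX}. Section \ref{SECCORR} contains the existence results, namely the case $k=n$ and the lower bound in Theorem \ref{THMEX}(2). There we also show that the Lefschetz standard conjecture implies $\wI^2(X)=H^{1,1}(X,\RR)$.

The ground field is $\CC$. Variations of (mixed) Hodge structure are rational, are graded polarizable and admit an integral structure. We put $d^c=(\partial-\dbar)/(2\pi\sqrt{-1})$, so that $dd^c\log|z|=\delta_0$.

\section{Mixed Hodge Structures of Twisted Cycles}\label{SECMHS}

Let $\xi=(f,\sigma,\|\cdot\|)$ be a generalized twisted cycle on $X$. Put
$$
g=\log\|\sigma\|\qquad\text{and}\qquad D=\DIV(\sigma)=\sum n_iD_i,
$$
so that $dd^cg=\delta_D$ on $Y$.

Let $B$ be the disjoint union of desingularizations of the distinct subvarieties $f(D_i)\subset X$. Choose desingularizations $A_i\to D_i$ on which the induced rational maps to $B$ are morphisms, and let $A=\bigsqcup A_i$. This gives a commutative square of smooth projective varieties
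\begin{equation}\label{SQUARE}
\begin{tikzcd}
A\ar{r}{a}\ar{d}[left]{b} & Y\ar{d}{f}\\
B\ar{r}{e} & X
\end{tikzcd}
\end{equation}
in which $A$ and $B$ have dimension at most $m-1$. The $(m-1)$-cycle $D'=\sum n_iA_i$ satisfies
\begin{equation}\label{PUSH}
a_*D'=D\qquad\text{and}\qquad b_*D'=0 .
\end{equation}
The second identity holds because $e_*b_*D'=f_*D=0$ and $e_*$ is injective on $(m-1)$-cycles.

Let $Q$ be the double mapping cylinder of $Y\leftarrow A\to B$, which maps to $X$. The relative cohomology $H^\bullet(X,Q)$ is computed by the complex of smooth forms
$$
\begin{aligned}
C^i&=\cA^i(X)\oplus\cA^{i-1}(Y)\oplus\cA^{i-1}(B)\oplus\cA^{i-2}(A),\\
\mathbf{d}(\omega,\alpha,\beta,\gamma)&=(d\omega,\ f^*\omega-d\alpha,\ e^*\omega-d\beta,\ a^*\alpha-b^*\beta+d\gamma).
\end{aligned}
$$
It carries a mixed Hodge structure whose Hodge filtration is induced by the usual filtration $F^\bullet$ on the four summands \cite{Del}, \cite[Chapter 5]{PS}. Since $A$ and $B$ have no cohomology in degrees $\ge 2m-1$, there are exact sequences of mixed Hodge structures
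\begin{gather}
H^{2m-1}(Q)\longrightarrow H^{2m}(X,Q)\longrightarrow H^{2m}(X)\xrightarrow{\ f^*\ }H^{2m}(Y),\label{LES}\\
H^{2m-2}(A)\longrightarrow H^{2m-1}(Q)\longrightarrow H^{2m-1}(Y).\notag
\end{gather}
Hence the kernel of $H^{2m}(X,Q)\to H^{2m}(X)$ has only the Hodge types
\begin{equation}\label{TYPES}
(m-1,m-1),\qquad(m,m-1),\qquad(m-1,m).
\end{equation}

\begin{Proposition}\label{PROPLIFT}
If $v\in H^{m,m}(X,\RR)$ is the image of a class $x\in H^{2m}(X,Q;\RR)\cap F^m$, then $\ur_{k,1}(\xi)(v)=0$.
\end{Proposition}

\begin{proof}
We construct a real linear form on $H^{2m}(X,Q)$ whose value at $x$ is a nonzero imaginary multiple of the regulator.

The real current $G=f_*g$ has type $(k-1,k-1)$ and $dd^cG=0$. By the $\partial\dbar$-lemma for currents, $\partial G=\partial\dbar\Theta_0$ for some $\Theta_0$ of type $(k-1,k-2)$. Then $\Theta=-\pi^{-1}\operatorname{Im}(\partial\Theta_0)$ is a real current of type $(k,k-2)+(k-2,k)$ with $d\Theta=d^cG$.

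Note that $\cA^{2m-1}(B)=0$. Define $\Phi:C^{2m}\to\CC$ by
$$
\Phi(\omega,\alpha,0,\gamma)=\int_X\Theta\wedge\omega+\int_Yd^cg\wedge\alpha+\int_{D'}\gamma .
$$
For $(\eta,\mu,\nu,\rho)\in C^{2m-1}$, Stokes' theorem and \eqref{PUSH} give
\begin{gather*}
\int_X\Theta\wedge d\eta=-\int_Yd^cg\wedge f^*\eta,\qquad
\int_Yd^cg\wedge d\mu=\int_D\mu,\\
\int_{D'}(a^*\mu-b^*\nu+d\rho)=\int_D\mu .
\end{gather*}
So $\Phi\circ\mathbf{d}=0$ and $\Phi$ descends to $H^{2m}(X,Q)$. It takes real values on real forms. Therefore $\Phi(x)\in\RR$.

Now represent $x$ by a cocycle $(\omega,\alpha,0,\gamma)\in F^mC^{2m}$, and represent $v$ by a closed real $(m,m)$-form $\omega_0$. As $d$ is strict for $F^\bullet$ on $\cA^\bullet(X)$, we have $\omega-\omega_0=d\eta$ with $\eta\in F^m$. After subtracting $\mathbf{d}(\eta,0,0,0)$, we may assume that $\omega=\omega_0$. Then $\Theta\wedge\omega=0$ by type. For reasons of dimension, $\gamma=0$ and $\alpha$ has type $(m,m-1)$, so the cocycle condition gives $\dbar\alpha=f^*\omega_0$. Thus
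$$
\Phi(x)=-\frac{1}{2\pi\sqrt{-1}}\int_Y\dbar g\wedge\alpha
=\frac{1}{2\pi\sqrt{-1}}\int_Yg\,f^*\omega_0
=\frac{\ur_{k,1}(\xi)(v)}{2\pi\sqrt{-1}} .
$$
The left side is real and the right side is purely imaginary, so both vanish.
\end{proof}

\section{Splitting of Extensions in Families}\label{SECSPLIT}

Let $S$ be a smooth connected quasi-projective variety. For a variation of mixed Hodge structure $\VV$ on $S$, we write $\cV$ for its holomorphic vector bundle and $\cV^p=\Gr_F^p\cV$. By Griffiths transversality, the connection $\nabla$ induces complexes of vector bundles
$$
K^p(\VV):\qquad\cV^p\longrightarrow\cV^{p-1}\otimes\Omega^1_S\longrightarrow\cV^{p-2}\otimes\Omega^2_S
$$
in degrees $0,1,2$. Suppose that $\VV$ is pure of weight $2m$, and let $c\in\{0,1\}$. We say that $\VV$ satisfies $(N_c)$ if the fibers of these complexes at every $s\in S$ satisfy
$$
H^0(K^p(\VV)_s)=0\ \text{ for }p\ge m,\qquad H^1(K^p(\VV)_s)=0\ \text{ for }p\ge m+c .
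$$
Both conditions are preserved by \'etale base change.

\begin{Theorem}\label{THMCRIT}
Let $\pi:\cX\to S$ be a smooth projective family of $n$-folds, let $\VV\subset R^{2m}\pi_*\QQ$ be a subvariation of Hodge structure, and let $s\in S$ be very general.
\begin{enumerate}
\item If $\VV$ satisfies $(N_0)$, then $\wI^k(X_s)\subset\VV_s^\perp$.
\item If $\VV$ satisfies $(N_1)$, then $r_{k,1}(\CH^k(X_s,1))\subset\VV_s^\perp$.
\end{enumerate}
\end{Theorem}

Part (2) is the familiar Green--Voisin criterion for $K_1$ (cf. \cite{Gre, MS}), included because it comes out of the same argument. Both parts rest on the following splitting statement.

\begin{Proposition}\label{PROPSPLIT}
Let $0\to\HH\to\EE\to\VV\to0$ be an exact sequence of variations of mixed Hodge structure on $S$, with $\VV$ pure of weight $2m$. Suppose that either
\begin{enumerate}
\item $\VV$ satisfies $(N_0)$ and $\HH$ has only the types \eqref{TYPES}, or
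\item $\VV$ satisfies $(N_1)$ and $\HH$ has type $(m-1,m-1)$.
\end{enumerate}
Then there is a splitting $\VV_\RR\to\EE_\RR$ of real local systems that preserves the Hodge filtrations.
\end{Proposition}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{THMCRIT}]
Let $K_0\subset\CC$ be a countable algebraically closed field over which $\pi$ is defined. We take $s$ outside all proper closed subsets of $S$ defined over $K_0$.

Let $\xi$ be a generalized twisted cycle on $X_s$. Its square \eqref{SQUARE} is defined over a finitely generated extension $K\subset\CC$ of $K_0(s)$. So there are a smooth affine $K_0$-variety $T$ with function field $K$, a smooth morphism $T\to S$, and a commutative square of smooth projective $T$-schemes with lower right corner $\cX\times_ST$, whose fiber at the point $t\in T(\CC)$ given by $K\subset\CC$ is \eqref{SQUARE}. We replace $T_\CC$ by a smooth connected locally closed subvariety through $t$ that is \'etale over $S$, and pull $\VV$ back to it. The groups $H^{2m}(X,Q)$ of the fibers form a variation of mixed Hodge structure, and \eqref{LES} becomes an exact sequence of variations \cite[Chapter 14]{PS}.

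The map $f^*$ in \eqref{LES} vanishes on $\VV$. Indeed, its target has type $(m,m)$. If it were nonzero on $\VV$, its adjoint under the polarizations would give a nonzero local flat section of $F^m\cV$. The leading term of this section would lie in $H^0(K^p(\VV))$ for some $p\ge m$, contrary to $(N_0)$.

Hence the preimage $\EE$ of $\VV$ in $H^{2m}(X,Q)$ is an extension of $\VV$ by a variation with the types \eqref{TYPES}. By Proposition \ref{PROPSPLIT}(1), every real $(m,m)$-class in $\VV_s\otimes\RR$ lifts to a real class in $F^m\cE_t$. Proposition \ref{PROPLIFT} now gives (1).

For (2), we spread out a class $\xi\in\CH^k(X_s,1)$ in the same way. Its normal function is an extension of variations of $\QQ$ by $R^{2k-2}\pi_*\QQ(k)$. Up to a nonzero constant, $r_{k,1}(\xi)$ is the class of the fiber at $t$ as an extension of real mixed Hodge structures \cite{KLM, CDKL}. Dualizing, twisting by $\QQ(1-m)$ and restricting to $\VV$, we get an extension of $\VV$ by $\QQ(1-m)$. It splits over $\RR$ by Proposition \ref{PROPSPLIT}(2), which means that $r_{k,1}(\xi)\in\VV_s^\perp$.
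\end{proof}

We turn to the splitting itself. It is found locally by an infinitesimal argument and shown to be real by a monodromy argument.

\begin{proof}[Proof of Proposition \ref{PROPSPLIT}]
Let $\MM=\Hom(\VV,\HH)$. A polarization identifies $\VV^\vee$ with $\VV(2m)$, so
$$
\cM^q=(\cV^{q+m}\otimes\cH^m)\oplus(\cV^{q+m+1}\otimes\cH^{m-1}).
$$
The graded connection of $\HH$ maps $\cH^m$ to $\cH^{m-1}\otimes\Omega^1_S$ and kills $\cH^{m-1}$. We therefore have an exact sequence of complexes of vector bundles
$$
0\to K^{q+m+1}(\VV)\otimes\cH^{m-1}\to K^q(\MM)\to K^{q+m}(\VV)\otimes\cH^m\to0,
$$
whose last term is zero in case (2). In both cases, $H^0$ and $H^1$ of $K^q(\MM)$ vanish for all $q\ge0$ on every fiber, and hence also as sheaves. By descending induction on $q$, the sequence of analytic sheaves
\begin{equation}\label{DR}
0\to F^q\cM\xrightarrow{\ \nabla\ }F^{q-1}\cM\otimes\Omega^1_S\xrightarrow{\ \nabla\ }F^{q-2}\cM\otimes\Omega^2_S
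\end{equation}
is exact for all $q\ge0$.

The map $\cE\to\cV$ is surjective on each $F^p$. So locally it has a holomorphic splitting $\phi_0$ preserving $F^\bullet$. Then $\nabla\phi_0$ is a section of $F^{-1}\cM\otimes\Omega^1_S$ killed by $\nabla$. By \eqref{DR}, $\nabla\phi_0=\nabla\psi$ for a local section $\psi$ of $F^0\cM$. Thus $\phi=\phi_0-\psi$ is a flat splitting that preserves $F^\bullet$. By the injectivity in \eqref{DR}, it is the only one. These local splittings therefore glue to a splitting $\phi:\VV_\CC\to\EE_\CC$ over $S$.

The difference $\phi-\overline{\phi}$ is a global flat section of $\MM_\CC$. To conclude that $\phi$ is real, it is enough to show that
$$
\Lambda_w=H^0\big(S,\Hom(\VV,\Gr^W_w\HH)\big)
$$
vanishes for $w=2m-1$ and $w=2m-2$. By the theorem of the fixed part \cite[(7.22)]{Sch}, $\Lambda_w$ is a Hodge structure of weight $w-2m$ whose inclusion in each fiber is a morphism of Hodge structures.

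If $\Lambda_{2m-1}\ne0$, then $F^0\Lambda_{2m-1}\ne0$ by Hodge symmetry. This contradicts the injectivity in \eqref{DR}, applied with $\Gr^W_{2m-1}\HH$ in place of $\HH$.

If $\Lambda_{2m-2}\ne0$, then $F^{-1}\Lambda_{2m-2}\ne0$, so $F^m\cV\otimes\Gr^W_{2m-2}\cH$ has a nonzero flat section. Since $\Gr^W_{2m-2}\HH$ has a single Hodge type, the leading term of this section lies in $H^0(K^p(\VV))\otimes\Gr^W_{2m-2}\cH$ for some $p\ge m$. This is again a contradiction.
\end{proof}

\section{Hypersurfaces, Abelian Varieties and Kummer Varieties}\label{SECEX}

We now apply Theorem \ref{THMCRIT} to three families. For hypersurfaces, condition $(N_0)$ is a case of the symmetrizer lemma used in \cite{Gre}. We include the short verification in order to exhibit the bound.

\begin{proof}[Proof of Theorem \ref{THMEX}(1)]
Let $P=\CC[x_0,\dots,x_{2m+1}]$, let $S\subset P_d$ be the set of equations of smooth hypersurfaces, and let $\VV$ be the primitive part of $R^{2m}\pi_*\QQ$. It suffices to check $(N_0)$.

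Let $R=P/J$ be the Jacobian ring at a point $s\in S$. By Griffiths' theorem \cite[Chapter 6]{Voi}, $H^{2m-p,p}_{\mathrm{prim}}(X_s)\cong R_{(p+1)d-2m-2}$, and the graded connection is multiplication in $R$ up to nonzero constants. So the dual of $K^p(\VV)_s$ is the Koszul complex
\begin{equation}\label{KOSZUL}
\textstyle\bigwedge^2P_d\otimes R_{l-d}\longrightarrow P_d\otimes R_l\longrightarrow R_{l+d},\qquad l=pd-2m-2 .
\end{equation}
For $p\ge m$ we have
$$
l-d\ge(m-1)(d-2)-4\ge1 .
$$
In particular the second map is onto. The map $P_d\otimes J_l\to J_{l+d}$ is also onto, because $J$ is generated in degree $d-1$. So exactness of \eqref{KOSZUL} in the middle follows from the same statement with $P$ in place of $R$.

The kernel of $P_d\otimes P_l\to P_{l+d}$ is spanned by the elements
$$
[u,u']=u\otimes(w/u)-u'\otimes(w/u'),
$$
where $w$ is a monomial of degree $l+d$ and $u,u'$ are monomials of degree $d$ dividing $w$. We can pass from $u$ to $u'$ through divisors of $w$ by exchanging one variable at a time. So we may assume that $\operatorname{lcm}(u,u')$ has degree $d+1$. Then $w/\operatorname{lcm}(u,u')$ has degree $l-1\ge d$ and is divisible by a monomial $u''$ of degree $d$. Up to sign, $[u,u'']$ is the image of $(u\wedge u'')\otimes w/(uu'')$, and similarly for $[u',u'']$. Hence $[u,u']=[u,u'']-[u',u'']$ is a boundary.
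\end{proof}

Note that $H^{m,m}_{\mathrm{prim}}(X_s)\cong R_{(m+1)(d-2)}\ne0$, so these hypersurfaces do violate Conjecture \ref{CONJ}.

Next let $S$ be a connected component of the moduli space of principally polarized abelian varieties of dimension $N$ with level $3$ structure. For $1\le j\le N$, let $\UU^j$ be the variation formed by the primitive cohomology in degree $j$. Its complexes $K^p$ are computed by Kostant's theorem. This method is well known; see Keast and Kerr \cite{KK} for a systematic treatment.

\begin{Lemma}\label{LEMKOSTANT}
For every $s\in S$, we have $H^0(K^p(\UU^j)_s)=0$ unless $p=0$. We have $H^1(K^p(\UU^j)_s)=0$ unless $p=1$ and $j<N$, or $p=2$ and $j=N$.
\end{Lemma}

\begin{proof}
The Kodaira--Spencer map identifies $T_{S,s}$ with the abelian subalgebra $\mathfrak n\subset\mathfrak{sp}(H^1)$ of maps that send $H^{1,0}$ to $H^{0,1}$ and kill $H^{0,1}$. It identifies $\bigoplus_pK^p(\UU^j)_s$ with the first three terms of the cochain complex of $\mathfrak n$ with coefficients in $U=\UU^j_s\otimes\CC$.

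Choose simple roots $\alpha_1,\dots,\alpha_N$, with $\alpha_N$ long, so that $\mathfrak n$ is spanned by the root vectors of the positive roots involving $\alpha_N$. Then $U$ is irreducible, its highest weight is the fundamental weight $\lambda_j$, and its highest weight vector has Hodge type $(0,j)$. Hence $K^p(\UU^j)_s$ is the sum of the weight spaces for the weights $\lambda_j-\sum c_i\alpha_i$ with $c_N=p$.

By \cite[Theorem 5.14]{Kos}, $H^0(\mathfrak n,U)$ and $H^1(\mathfrak n,U)$ are irreducible under the Levi subalgebra $\mathfrak{gl}_N$, with highest weights
$$
\lambda_j\qquad\text{and}\qquad\lambda_j-(1+\langle\lambda_j,\alpha_N^\vee\rangle)\alpha_N .
$$
The action of $\mathfrak{gl}_N$ does not change $c_N$, and $\langle\lambda_j,\alpha_N^\vee\rangle=\delta_{jN}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of the inclusion $\subset$ in Theorem \ref{THMEX}(2)]
Take $N=n\ge5$ and
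$$
\VV=\bigoplus_{2\le i\le\min(m,n-m)}\theta^{m-i}\cdot\UU^{2i}\subset R^{2m}\pi_*\QQ .
$$
By the Lefschetz decomposition, $\VV_s^\perp=\theta^{k-2}\cdot H^2(X_s)$. The complex $K^p(\VV)$ is the sum of the $K^{p-m+i}(\UU^{2i})$. For $p\ge m$ we have $p-m+i\ge i\ge2$. By Lemma \ref{LEMKOSTANT}, $H^0$ vanishes, and $H^1$ can be nonzero only if $i=2$ and $2i=n$. This is excluded by $n\ge5$. So $\VV$ satisfies $(N_0)$ and Theorem \ref{THMCRIT}(1) applies.
\end{proof}

For $k=2$ we use the requirement that the line bundles of a twisted cycle live on the divisors $Z_j$ themselves.

\begin{Lemma}\label{LEMDIV}
Suppose that $n\ge3$, $H^1(\cO_X)=0$ and $X$ has Picard number one. Then $I^2(X)$ is spanned by $r_{2,1}(\CH^2(X,1))$.
\end{Lemma}

\begin{proof}
Let $Z\subset X$ be a prime divisor and let $L$ be a line bundle on $Z$ with a flat metric. As $Z$ is ample, Kodaira vanishing gives $H^2(\cO_X(-Z))=0$, and so $H^1(\cO_Z)=0$. By the exponential sequence, $c_1:\Pic(Z)\to H^2(Z,\ZZ)$ is injective.

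Since $L$ is a difference of very ample bundles, $c_1(L)$ defines a morphism of mixed Hodge structures $\QQ(-1)\to H^2(Z,\QQ)$. By flatness, $c_1(L)$ lies in the kernel of the pullback to a desingularization $\widetilde Z$, which is $W_1H^2(Z,\QQ)$ by \cite[8.2.5]{Del}. The morphism is therefore zero, and $L$ is torsion.

Now let $\xi=\sum(\sigma_j,\|\cdot\|_j,Z_j)$ be a twisted cycle. Choose $l>0$ and nowhere vanishing sections $t_j$ of the bundles $L_j^{\otimes l}$, and write $\sigma_j^l=\varphi_jt_j$. The function $\log\|t_j\|$ is pluriharmonic on $\widetilde Z_j$, hence constant. After rescaling $t_j$, it is zero. Then $\sum(\varphi_j,Z_j)$ is a higher Chow cycle with regulator $l\cdot\ur_{2,1}(\xi)$.
\end{proof}

We obtain such varieties from abelian varieties by dividing by $\pm1$, which removes $H^1$ and keeps $H^2$. Chen and Lewis \cite{CL23} use this device for the untwisted regulator on products of elliptic curves.

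\begin{proof}[Proof of Theorem \ref{THMEX}(3)]
Take $N=n+1$. Embed the family of Kummer varieties $A_s/\pm1$ in $S\times\PP^M$, where $A_s$ denotes the abelian variety at $s$. Choose a general hyperplane in $\PP^M$. After shrinking $S$, it cuts out a smooth family $\pi:\cX\to S$ of $n$-folds that miss the singular points of the Kummer varieties.

Each $X_s$ is a free quotient of a smooth ample divisor in $A_s$. Since $n\ge3$, the Lefschetz hyperplane theorem gives
$$
H^1(X_s,\QQ)=0\qquad\text{and}\qquad H^2(X_s,\QQ)=H^2(A_s,\QQ).
$$
So $h^{1,1}(X_s)=(n+1)^2$, and $X_s$ has Picard number one for $s$ very general.

Here $m=n-1$. By the hard Lefschetz theorem, $R^{2m}\pi_*\QQ$ contains a subvariation $\VV\cong\UU^2(1-m)$ of corank one. We have $K^p(\VV)=K^{p-m+1}(\UU^2)$ and $2<N$, so $\VV$ satisfies $(N_1)$ by Lemma \ref{LEMKOSTANT}. By Theorem \ref{THMCRIT}(2) and Lemma \ref{LEMDIV}, $I^2(X_s)$ has dimension at most one for $s$ very general. It contains the hyperplane class, so its dimension is one.
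\end{proof}

\section{Correspondences and the Lefschetz Standard Conjecture}\label{SECCORR}

All of our existence statements follow from the next result, which needs no genericity hypothesis. For general surfaces, part (2) is due to Mansour \cite{Man}.

\begin{Theorem}\label{THMCORR}
Let $T$ be a smooth projective surface and let $\Gamma\in\CH^k_\QQ(T\times X)$.
\begin{enumerate}
\item We have $\Gamma_*H^{1,1}(T,\RR)\subset\wI^k(X)$.
\item If $k=n$ and $\Gamma$ is the graph of an embedding $T\subset X$, then $\Gamma_*H^{1,1}(T,\RR)\subset I^n(X)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $\Gamma$ is irreducible. Let $W$ be a desingularization of $\Gamma$, with projections $p:W\to T$ and $q:W\to X$. It has dimension $m+1$. If $p$ is not surjective, it factors through a smooth curve or a point. Then $\Gamma_*H^2(T,\RR)$ is spanned by algebraic classes and we are done.

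Suppose that $p$ is surjective, and smooth over a dense Zariski open set $U\subset T$. Let $\omega$ be a closed real $(m,m)$-form whose class is orthogonal to $\wI^k(X)$. In particular, it is orthogonal to all algebraic classes. We have to show that the closed $(1,1)$-current $\tau=p_*q^*\omega$, which is smooth on $U$, is cohomologous to zero. We do this by finding potentials for $\tau$ on curves and gluing them.

In this proof, a curve is a smooth irreducible projective curve $C\subset T$ that meets $U$. Let $Y_C$ be a smooth projective compactification of $p^{-1}(C\cap U)$ that maps to $W$, with induced maps $p_C:Y_C\to C$ and $f_C:Y_C\to X$. The current $\tau_C=p_{C*}f_C^*\omega$ has total mass $\int_{Y_C}f_C^*\omega=0$. So $\tau_C=dd^cu_C$ for a real distribution $u_C$. On $C\cap U$, the current $\tau_C$ is the restriction of $\tau$, and $u_C$ is smooth.

For $x,y\in C\cap U$, give $\cO_C(x-y)$ a flat metric, and let $g$ be the logarithm of the norm of its canonical section. The pullback of this section to $Y_C$ has divisor $p^{-1}(x)-p^{-1}(y)$. Since $g$ and $u_C$ have disjoint singular supports,
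\begin{equation}\label{GREEN}
\int_{Y_C}(g\circ p_C)\,f_C^*\omega=\int_Cg\,dd^cu_C=u_C(x)-u_C(y).
\end{equation}

Now take $x,y,z\in U$ and curves $C_1\ni x,y$, $C_2\ni y,z$ and $C_3\ni z,x$. The pushforwards to $X$ of the three corresponding divisors add up to zero. So we get a generalized twisted cycle with $Y=Y_{C_1}\sqcup Y_{C_2}\sqcup Y_{C_3}$. Its regulator vanishes on $\omega$, and \eqref{GREEN} gives
$$
u_{C_1}(x)-u_{C_1}(y)+u_{C_2}(y)-u_{C_2}(z)+u_{C_3}(z)-u_{C_3}(x)=0 .
$$
Taking $z=x$ shows that $u_C(x)-u_C(y)$ does not depend on the curve $C$ through $x$ and $y$. By Bertini's theorem such a curve always exists. Hence there is a function $u:U\to\RR$ such that $u-u_C$ is constant on $C\cap U$ for every $C$.

We claim that $u$ is smooth and $dd^cu=\tau$ on $U$. Near a point $x\in U$, write $\tau=dd^c\psi$ with $\psi$ smooth. Then $u-\psi$ is harmonic along every curve. Choose two very ample curves that cross transversely at $x$, and move each in a pencil of which $x$ is not a base point. The two pencils give coordinates on a bidisk around $x$ in which $u-\psi$ is harmonic in each variable separately. By Lelong's theorem \cite{Lel}, a separately harmonic function is harmonic, and in particular smooth. Every tangent direction at every point is tangent to some curve, so the real $(1,1)$-form $dd^c(u-\psi)$ vanishes on all complex tangent lines. It is therefore zero, as claimed.

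Thus $[\tau]$ lies in the kernel of $H^2(T,\RR)\to H^2(U,\RR)$, which is contained in $\NS(T)\otimes\RR$. It is also orthogonal to $\NS(T)$, because $\Gamma_*$ preserves algebraic classes. By the Hodge index theorem, $[\tau]=0$. This proves (1).

In case (2) we have $W=U=T$ and $Y_C=C\subset X$. The argument then uses only twisted cycles in the original sense, so it applies to every $\omega$ orthogonal to $I^n(X)$.
\end{proof}

The Lefschetz standard conjecture in degree two says that some algebraic correspondence maps $H^{2n-2}(X,\QQ)$ isomorphically onto $H^2(X,\QQ)$.

\begin{Corollary}\label{CORCORR}
Let $2\le k\le n$ and let $h$ be an ample class on $X$.
\begin{enumerate}
\item We have $I^n(X)=H^{n-1,n-1}(X,\RR)$.
\item If the Lefschetz standard conjecture holds for $X$ in degree two, then $h^{k-2}\cdot H^{1,1}(X,\RR)\subset\wI^k(X)$. In particular, $\wI^2(X)=H^{1,1}(X,\RR)$.
\item If the cycle map is injective on $\CH_i(X)_\QQ$ for all $i<n-k$, then $\wI^k(X)=H^{k-1,k-1}(X,\RR)$.
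\end{enumerate}
\end{Corollary}

\begin{proof}
Let $T\subset X$ be a smooth surface cut out by hyperplanes. The Gysin map $H^2(T)\to H^{2n-2}(X)$ is surjective by the Lefschetz hyperplane theorem. Being a morphism of Hodge structures, it maps $H^{1,1}(T,\RR)$ onto $H^{n-1,n-1}(X,\RR)$. So Theorem \ref{THMCORR}(2) gives (1). For (2), we compose the Gysin map with the given correspondence and with $h^{k-2}$, and apply Theorem \ref{THMCORR}(1).

Under the hypothesis of (3), the generalized decomposition of the diagonal \cite[Theorem 10.29]{Voi} gives $\Delta_X=\Delta'+\Delta''$ in $\CH^n_\QQ(X\times X)$. Here $\Delta'$ is a combination of products $W'\times W$ with $\dim W<n-k$, and $\Delta''$ is supported on $Z\times X$ for a closed subset $Z$ of pure dimension $k$. The cycle $\Delta'$ acts as zero on $H^{2k-2}(X)$. So $H^{2k-2}(X)$ is the image of $H^{2k-2}(\widetilde Z)$ under a correspondence, where $\widetilde Z$ is a desingularization of $Z$. As above, $H^{2k-2}(\widetilde Z)$ is spanned by the images of the $H^2$ of finitely many smooth surfaces. Theorem \ref{THMCORR}(1) gives (3).
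\end{proof}

The case $k=1$ of Conjecture \ref{CONJ} is trivial, since $H^0(X,\RR)$ is spanned by $[X]$. So Corollary \ref{CORCORR}(1) completes the proof of Theorem \ref{THMMAIN}. The Lefschetz standard conjecture holds for abelian varieties \cite{Lie}, so Corollary \ref{CORCORR}(2) supplies the missing inclusion in Theorem \ref{THMEX}(2).

Finally, let $X\subset\PP^{2m+1}$ be a smooth hypersurface of degree $d$ with $(m-1)(d-2)\le3$. Either $m=1$, or $d\le2$ and all cohomology is algebraic, or
$$
(m,d)\in\{(2,3),\ (2,4),\ (2,5),\ (3,3),\ (4,3)\}.
$$
In these five cases $\CH_i(X)_\QQ\cong\QQ$ for $0\le i\le m-2$. For $m=2$ this holds because $X$ is Fano; for cubic sixfolds and eightfolds, see \cite{ELV} and \cite{Otw}. By Corollary \ref{CORCORR}, $\wI^{m+1}(X)=H^{m,m}(X,\RR)$ for all these hypersurfaces, as asserted after Theorem \ref{THMEX}.

\end{document}
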